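\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}

\title{Flat coordinates for an arbitrary bilinear form:\\ an explicit criterion and the optimal regularity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give explicit necessary and sufficient conditions for a Lipschitz tensor field of type $(0,2)$, with no assumption of symmetry or nondegeneracy, to be constant in some local coordinate system. If the field is of class $C^{r,\alpha}$, with $0\le\alpha\le1$ and $r+\alpha\ge1$, the coordinates can be chosen in the same class. This removes the loss of three derivatives in a theorem of Bandyopadhyay, Dacorogna, Matveev and Troyanov. We also determine the best possible regularity of flat coordinates for every algebraic type of bilinear form and every such pair $(r,\alpha)$, and we show that the criterion fails below the Lipschitz class.
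\end{abstract}

{\small\tableofcontents}

\section{Introduction.}

A coordinate system is \emph{flat} for a field of bilinear forms if the matrix of the field is constant in it. Riemann \cite{Riemann} found that curvature is the only obstruction to such coordinates for a metric, and Darboux \cite{Darboux} that the exterior derivative is the only obstruction for a nondegenerate $2$-form.

\medskip

Bandyopadhyay, Dacorogna, Matveev and Troyanov \cite{BDMT} solved the problem for an arbitrary smooth bilinear form $B=g+\omega$, whose symmetric part $g$ and skew-symmetric part $\omega$ may both be degenerate. By their main result \cite[Theorem 4.4]{BDMT}, flat coordinates exist exactly when some symmetric connection makes $g$ and $\omega$ parallel and its curvature vanishes after the upper index is lowered by $g$. They left two points open. First, the existence of the connection means that a large linear system is solvable, and they had no geometric interpretation of its compatibility conditions. Second, their proof needs $B\in C^{r,\alpha}$ with $r\ge4$ and $0<\alpha<1$, and gives coordinates of class $C^{r-3,\alpha}$. They did not expect this to be optimal, see \cite[Remark 4.5]{BDMT}.

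\medskip

More is known in special cases. If $\omega$ is nondegenerate and $r\ge3$, the loss is at most two derivatives \cite[Theorem 3.8]{BDMT}. If $g=0$, there is no loss for $r\ge1$ and $0<\alpha<1$, see \cite{BDK} and \cite[\S14.3]{CDK}. One derivative is gained if $\omega=0$ and $r\ge1$ \cite[\S2.1]{BDMT}, and also if $B$ is a symplectic form and $0<\alpha<1$ \cite{BD,DM}. A two-dimensional example \cite[Example 3.7]{BDMT} shows that this gain is not always possible. Among later works, \cite{DPT} studies when a tensor, in particular a symmetric one, is parallel for some symmetric connection, and \cite{Flamencourt} disproves the global conjecture made in \cite{BDMT}.

\medskip

The present paper settles both points. The answers are expressed through the subspace
\[
\cN=\{u\mid \omega(u,v)=0\ \text{ for all } v\in\ker g\}.
\]
Apart from the constancy of $\dim(\ker g\cap\ker\omega)$, the only condition that couples $g$ and $\omega$ is that the covariant derivative of $\omega$ vanishes on $\cN$. The resulting criterion is necessary and sufficient for all Lipschitz forms, and the flat coordinates lose no derivative. The best regularity that can be guaranteed depends on the algebraic type of $B\neq0$ only through $\dim\cN$. For $B\in C^{r,\alpha}$ on a domain in $\R^n$, with $r+\alpha\ge1$, it is as follows.
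\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & $0<\alpha<1$ & $\alpha=0$ or $\alpha=1$\\ \hline
$\dim\cN=n$ & $C^{r+1,\alpha}$ & $C^{r+1,\alpha}$\\
$0<\dim\cN<n$ & $C^{r,\alpha}$ & $C^{r,\alpha}$\\
$\dim\cN=0$ & $C^{r+1,\alpha}$ & $C^{r+\alpha,\beta}$ for each $\beta<1$, but not for $\beta=1$
\end{tabular}
\end{center}
The last row is the symplectic case. Its positive statements are those of \cite{BD,DM}; the negative one is proved here.

\medskip

Section \ref{sec:sym} deals with the symmetric part in low regularity. In Section \ref{sec:comp} we find the compatibility conditions of the pair $(g,\omega)$, see Theorem \ref{thm:conn}. Our main result, Theorem \ref{thm:main}, is proved in Section \ref{sec:gen}. Section \ref{sec:opt} contains the counterexamples and the proof of the table, see Theorem \ref{thm:table}. In Section \ref{sec:out} we say where the methods come from.

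\paragraph{Conventions.} All function spaces are local. In $C^{r,\alpha}$, the number $r\ge0$ is an integer, $0\le\alpha\le1$, and $C^{r,0}=C^r$. We put $C^{-1,1}=L^\infty$. \emph{Unless stated otherwise, $r+\alpha\ge1$.} These classes form a decreasing chain that begins with the Lipschitz class $C^{0,1}$, and ``better'' means strictly smaller. They are stable under products and compositions.

A coordinate system of class $C^{r,\alpha}$ is a bi-Lipschitz map $F$ of this class between open subsets of $\R^n$; its inverse is then of the same class. It is flat for $B$ if $B=F^*B_0$ with $B_0$ constant. Identities that contain first derivatives of Lipschitz objects are meant almost everywhere. We use the following standard facts.
\begin{enumerate}[(F1)]
\item The flow $\phi_t(x)$ of a vector field of class $C^{r,\alpha}$ is of class $C^{r,\alpha}$ in $(t,x)$, see \cite[Chapter 12]{CDK}. By its integral equation, it is strictly differentiable at the points $(0,x)$, also when $r=0$. This means that it differs from an affine map by a map whose Lipschitz constant tends to zero on shrinking neighborhoods of the point. Strict differentiability is stable under composition and suffices for the inverse function theorem.
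\item A matrix function of class $C^{r,\alpha}$ and of constant rank has a pseudoinverse of the same class. Hence its kernel and its image have local frames of class $C^{r,\alpha}$. If a linear system with this matrix is pointwise solvable and its right hand side is in $C^{r,\alpha}$ or in $C^{r-1,\alpha}$, it has a solution in that class.
\item Let $\Omega$ be a continuous $2$-form. If $\gamma_\nu\to\gamma$ uniformly with bounded Lipschitz constants, then $\gamma_\nu^*\Omega\to\gamma^*\Omega$ weakly-$*$ in $L^\infty$, because $d\gamma^i\wedge d\gamma^j=d(\gamma^id\gamma^j)$. By mollification, if $\Omega$ is closed in the sense of distributions, so is its pullback by any Lipschitz map.
\item If $u$ is Lipschitz and $w$ is bounded, $u\,\partial_kw$ denotes the distribution $\partial_k(uw)-w\,\partial_ku$. This makes $W^{-1,\infty}$ a module over the Lipschitz functions.
\end{enumerate}

\section{The symmetric case.}\label{sec:sym}

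Let $g$ be a symmetric form of class $C^{r,\alpha}$ and of constant rank $m$ on a domain $U\subset\R^n$, and let $\cR_g$ be its kernel. Put $\Gamma_{ij,k}=\frac12(\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij})$. By a \emph{connection} we always mean a symmetric connection $\nabla=(\Gamma^i_{jk})$ with locally bounded measurable coefficients. It is \emph{compatible} with $g$ if $\nabla g=0$. By the usual permutation of indices, this is equivalent to
\begin{equation}\label{eq:LC}
\sum_s g_{sk}\Gamma^s_{ij}=\Gamma_{ij,k}.
\end{equation}
Thus, as in \cite[Theorem 2.1]{BDMT}, a compatible connection exists if and only if
\begin{equation}\label{eq:S}
\sum_s\Gamma_{ij,s}v^s=0\quad\text{for all }v\in\cR_g,
\end{equation}
and by (F2) it can then be chosen of class $C^{r-1,\alpha}$. In view of (F4), the condition
\begin{equation}\label{eq:R}
\sum_sg_{is}R^s_{jk\ell}=0,\qquad\text{where }\ R^s_{jk\ell}=\partial_k\Gamma^s_{j\ell}-\partial_\ell\Gamma^s_{jk}+\sum_a\big(\Gamma^s_{ka}\Gamma^a_{\ell j}-\Gamma^s_{\ell a}\Gamma^a_{jk}\big),
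\end{equation}
makes sense in distributions.

\subsection{Existence of flat coordinates for $g$.}

For $r\ge1$, the next theorem is essentially contained in \cite[\S2.1]{BDMT}. We follow the same method and include the Lipschitz case.

\begin{theorem}\label{thm:sym}
There is a compatible connection satisfying \eqref{eq:R} if and only if, near every point,
\begin{equation}\label{eq:f}
g=\sum_{a,b=1}^mc_{ab}\,df^adf^b,
\end{equation}
where $(c_{ab})$ is constant, symmetric and nondegenerate and $f=(f^1,\dots,f^m)$ is a submersion of class $C^{1,1}$. In this case every compatible connection satisfies \eqref{eq:R} and $\nabla df^a=0$, and $f$ is of class $C^{r+1,\alpha}$.
\end{theorem}

\begin{proof}
Let $\nabla$ be compatible with $g$, and let $\theta$ be a column of $m$ Lipschitz $1$-forms that is a frame of the annihilator of $\cR_g$. This annihilator is spanned by the rows of $g$, so $\nabla g=0$ gives $\nabla_k\theta=A_k\theta$ with bounded matrices $A_k$. Compute the commutator of the operators $\theta_j\mapsto\partial_k\theta_j-\sum_s\Gamma^s_{jk}\theta_s$ in two ways, using (F4). The result is
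\[
-\sum_s\theta_sR^s_{jk\ell}=(\partial_kA_\ell-\partial_\ell A_k+A_\ell A_k-A_kA_\ell)\,\theta_j .
\]
Hence \eqref{eq:R} is equivalent to the vanishing of the matrices in parentheses.

A theorem of S.~Mardare \cite{Mardare1,Mardare2} says that if the $A_k$ are bounded and these matrices vanish as distributions on a ball, then the system $\partial_kY=-YA_k$ has a locally Lipschitz solution with any prescribed value at the center. Take the identity matrix as this value. Near the center, $Y\theta$ is a frame of parallel $1$-forms. They are closed, so they equal $df^1,\dots,df^m$ with $f\in C^{1,1}$. The coefficients of $g$ in this frame are constant because $\nabla g=0$. This gives \eqref{eq:f}.

Conversely, \eqref{eq:f} implies $\Gamma_{ij,k}=\sum c_{ab}\,\partial_i\partial_jf^a\,\partial_kf^b$. So \eqref{eq:S} holds, and \eqref{eq:LC} becomes
\[
\partial_i\partial_jf^a=\sum_s\Gamma^s_{ij}\,\partial_sf^a .
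\]
This means $\nabla df^a=0$. For the frame $\theta=df$ we thus have $A_k=0$, whence \eqref{eq:R}. If we choose $\Gamma\in C^{r-1,\alpha}$, the last display gives $f\in C^{r+1,\alpha}$ by induction.
\end{proof}

\subsection{On bi-Lipschitz flat coordinates.}

To prove that our conditions are necessary, we must show that the first $m$ flat coordinates are automatically of class $C^{1,1}$. For nondegenerate $g$ this is a statement on the regularity of isometries. It is known for $C^1$ maps and $C^1$ metrics \cite{Hartman}, for bi-Lipschitz maps in the Riemannian case (see \cite[Theorem 2.2]{MT}), and for bi-Lipschitz maps preserving the time orientation in the Lorentzian case \cite{Braun}. We need it for every signature and rank.

\begin{lemma}\label{lem:slice}
Let $F=(F',F'')$ be a bi-Lipschitz coordinate system near $0$, with values in $\R^m\times\R^{n-m}$. Suppose that $\ker dF'$ agrees almost everywhere with a continuous distribution $\mathcal D$. If $\pi:\R^n\to\R^{n-m}$ is linear and injective on $\mathcal D(0)$, then $(F',\pi)$ is a bi-Lipschitz coordinate system near $0$.
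\end{lemma}

\begin{proof}
Take linear coordinates $(x',x'')$ with $\pi=x''$ and $\mathcal D(0)=\{x'=0\}$. Write $F^{-1}=(G',G'')$, and let $C$ be a bi-Lipschitz constant. The derivatives of $F^{-1}$ in $y''$ are bounded and lie in $\mathcal D$. So on a small product of balls, $G'$ is $\frac1{2C}$-Lipschitz in $y''$. Therefore $|G''(y',y_1'')-G''(y',y_2'')|\ge|y_1''-y_2''|/(2C)$, and for any two points $y_1,y_2$ of the product,
\[
|y_1''-y_2''|\le2C\big(|G''(y_1)-G''(y_2)|+C|y_1'-y_2'|\big).
\]
Thus $y\mapsto(y',G''(y))$ is bi-Lipschitz, with open image by invariance of domain. Its composition with $F$ is $(F',\pi)$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $B=g+\omega$ be Lipschitz and let $F$ be a bi-Lipschitz coordinate system with $B=F^*B_0$, where $B_0$ is constant. Suppose, as we may after a linear change, that the symmetric part of $B_0$ is $\sum_{a,b\le m}c_{ab}\,dy^ady^b$ with $(c_{ab})$ nondegenerate. Then $B(x)$ is congruent to $B_0$ at every point, and $f=(F^1,\dots,F^m)$ is a submersion of class $C^{1,1}$.
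\end{theorem}

\begin{proof}
Locally, $B(x)$ lies for almost every $x$ in a compact set $\{A^{\top}B_0A: |A|,|A^{-1}|\le C\}$. By continuity it does so for every $x$.

By Lemma \ref{lem:slice} with $\mathcal D=\cR_g$, we can complete $f$ by linear functions $\pi^\nu$ to a bi-Lipschitz coordinate system. It is flat for the nondegenerate Lipschitz metric $g+\sum(d\pi^\nu)^2$. So we may assume that $m=n$ and $\omega=0$.

Put $|g|=|\det g|$, $d\mu=|g|^{1/2}dx$ and $\langle u,w\rangle=\sum g^{ij}\partial_iu\,\partial_jw$. For a Lipschitz function $\varphi$ with compact support let
\[
D^i\varphi=|g|^{-1/2}\sum_k\partial_k\big(|g|^{1/2}g^{ik}\varphi\big).
\]
Then $\int\varphi\,\langle x^i,w\rangle\,d\mu=-\int w\,D^i\varphi\,d\mu$ for every Lipschitz function $w$.

In the coordinates $y=F(x)$, both $\mu$ and $\langle\cdot,\cdot\rangle$ have constant coefficients. Fix $a$, and let $\tau$ be the operator of translation by a small $t$ in $y^a$. It preserves $\mu$ and commutes with $\langle\cdot,\cdot\rangle$. With $\delta=(\tau-1)/t$ we get
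\[
\delta g^{ij}=\delta\langle x^i,x^j\rangle=\langle x^i,\delta x^j\rangle+\tau\langle x^j,\tau^{-1}\delta x^i\rangle,
\]
and hence
\[
\int\varphi\,\delta g^{ij}\,d\mu=-\int\delta x^j\,D^i\varphi\,d\mu-\int(\tau^{-1}\delta x^i)\,D^j(\tau^{-1}\varphi)\,d\mu .
\]
Let $Y=\partial/\partial y^a$, a bounded vector field, and let $t\to0$. For Lipschitz $w$, both $\delta w$ and $\tau^{-1}\delta w$ tend to $Yw$ boundedly and almost everywhere. Also $\tau^{-1}\varphi\to\varphi$ in $W^{1,1}$, so $D^j(\tau^{-1}\varphi)\to D^j\varphi$ in $L^1$. The limit identity says that, in the sense of (F4),
\[
\sum_kY^k\partial_kg^{ij}=\sum_k\big(g^{ik}\partial_kY^j+g^{jk}\partial_kY^i\big).
\]
Lowering the indices gives Killing's equation $\partial_iY_j+\partial_jY_i=2\sum_k\Gamma_{ij,k}Y^k$. But $Y_j=\sum_bc_{ab}\partial_jF^b$. So $\sum_bc_{ab}\,\partial_i\partial_jF^b$ is bounded for all $a,i,j$, and $F\in C^{1,1}$. Its differential is invertible because $F$ is bi-Lipschitz.
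\end{proof}

\section{On the compatibility of the pair (degenerate metric, $2$-form).}\label{sec:comp}

Let now $B=g+\omega$ be of class $C^{r,\alpha}$, and let $\cR_\omega$ be the kernel of $\omega$. At every point put
\[
\cK=\cR_g\cap\cR_\omega,\qquad \cN=\{u\mid\omega(u,v)=0\text{ for all }v\in\cR_g\}.
\]
The annihilator of $\cN$ is $\cN^\circ=\{\omega(v,\cdot)\mid v\in\cR_g\}\cong\cR_g/\cK$. Therefore
\begin{equation}\label{eq:dim}
\dim\cN=m+\dim\cK,\qquad m=\rank g .
\end{equation}
If $m$ and $\dim\cK$ are constant, then $\cK$ and $\cN$ are subbundles of class $C^{r,\alpha}$ by (F2).

For a connection $\nabla$ compatible with $g$, consider the condition
\begin{equation}\label{eq:C}
(\nabla_k\omega)(u,w)=0\quad\text{for all }k\text{ and all }u,w\in\cN .
\end{equation}
It does not depend on the choice of $\nabla$. Indeed, $u\in\cN$ means that $\omega(u,\cdot)=g(\hat u,\cdot)$ for some vector $\hat u$, and by \eqref{eq:LC} the condition reads
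\[
\sum_{i,j}\Big(\partial_k\omega_{ij}\,u^iw^j+\Gamma_{ki,j}\,(u^i\hat w^j-w^i\hat u^j)\Big)=0 .
\]
If $g$ is nondegenerate, \eqref{eq:C} says that $\omega$ is parallel. If $\omega$ is nondegenerate, it is the condition of \cite[Theorem 3.1]{BDMT}.

\subsection{Existence of a common connection.}

\begin{theorem}\label{thm:conn}
A connection with $\nabla g=0$ and $\nabla\omega=0$ exists if and only if $\rank g$ and $\dim\cK$ are constant, $d\omega=0$, and \eqref{eq:S} and \eqref{eq:C} hold. It can then be chosen of class $C^{r-1,\alpha}$.
\end{theorem}

\begin{proof}
Suppose that the connection exists. For almost every pair $x,y$ in a small ball, parallel transport along the segment gives $B(y)=A^\top B(x)A$ with $|A|,|A^{-1}|\le C$. By compactness such a matrix $A$ exists for all pairs. So $\rank g$ and $\dim\cK$ are constant. The other conditions are clear, since $d\omega$ is the cyclic sum of $\nabla\omega$.

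Conversely, take a connection $\nabla$ of class $C^{r-1,\alpha}$ compatible with $g$. The connection $\nabla+T$, with $T$ symmetric, makes $g$ and $\omega$ parallel if
\begin{equation}\label{eq:T}
g(T(\xi,u),w)=0,\qquad \omega(T(\xi,u),w)-\omega(T(\xi,w),u)=(\nabla_\xi\omega)(u,w)
\end{equation}
for all vectors $\xi,u,w$. Fix a point $x$ at which the hypotheses hold. Regard $\beta_\xi=\nabla_\xi\omega$ as a $2$-form with linear coefficients on the vector space $T_xU$, whose variable is $\xi$. It is closed because $d\omega=0$, so it has a primitive $\lambda$ with homogeneous quadratic coefficients.

By \eqref{eq:C}, the restriction of $\lambda$ to each affine subspace parallel to $\cN$ is closed. For $u\in\cN$ and $s$ in a fixed complement of $\cN$, put $P(s+u)=\int_0^1\lambda_{s+tu}(u)\,dt$. This is a cubic form, and $dP=\lambda$ along these affine subspaces. Replacing $\lambda$ by $\lambda-dP$, we get $\lambda_\xi\in\cN^\circ$ for every $\xi$. Hence
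\[
\lambda_\xi=\tfrac12\,\omega(T(\xi,\xi),\cdot)
\]
for some symmetric $T$ with values in $\cR_g$. The equation $d\lambda=\beta$ is now the second equation of \eqref{eq:T}. So the system is pointwise solvable.

In the same way, a symmetric $T$ with values in $\cR_g$ solves the homogeneous system exactly when the corresponding $\lambda$ is the differential of a cubic form on $T_xU/\cN$. These solutions form a space of dimension $\dim \operatorname{Sym}^3(\cN^\circ)+\frac{n(n+1)}2\dim\cK$. So \eqref{eq:T} has constant rank, and (F2) gives a solution of class $C^{r-1,\alpha}$.
\end{proof}

\subsection{The geometric meaning of the condition.}

Suppose that $g$ is given by \eqref{eq:f}, where $f$ takes values in $V=\R^m$, and that $\dim\cK$ is constant. A vector $u$ lies in $\cN$ exactly when $\omega(u,\cdot)=\zeta\circ df$ for some $\zeta\in V^*$, and this $\zeta$ is unique. Put
\[
\iota(u)=(df(u),\zeta),\qquad L_x=\iota(\cN_x)\subset V\oplus V^*.
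\]
The kernel of $\iota$ is $\cK$. By \eqref{eq:dim}, $L_x$ has dimension $m$, and by (F2) it is of class $C^{r,\alpha}$ in $x$. Since $\omega$ is skew-symmetric, $L_x$ is isotropic for the nondegenerate form
\[
[(e,\zeta),(e',\zeta')]=\zeta(e')+\zeta'(e).
\]
Hence $L_x=L_x^\perp$. In the terminology of \cite{Courant}, $L_x$ is a linear Dirac structure on $V$.

\begin{lemma}\label{lem:dirac}
Condition \eqref{eq:C} holds if and only if $L_x$ is locally independent of $x$.
\end{lemma}

\begin{proof}
Let $Z,Z'$ be Lipschitz sections of $\cN$, with $\iota Z=(e,\zeta)$ and $\iota Z'=(e',\zeta')$. Since $\nabla df=0$, we have $df(\nabla_kZ)=\partial_ke$ and
\[
(\nabla_k\omega)(Z,\cdot)+\omega(\nabla_kZ,\cdot)=\partial_k\zeta\circ df .
\]
Evaluate this on $Z'$. As $\omega(\nabla_kZ,Z')=-\zeta'(\partial_ke)$, we obtain
\[
(\nabla_k\omega)(Z,Z')=[\partial_k(\iota Z),\iota Z'] .
\]
So \eqref{eq:C} says that the derivatives of Lipschitz sections of $L$ lie in $L^\perp=L$. This is true if $L$ is constant. For the converse, write $L_x$ near $x_0$ as the graph of a map $M(x)$ from $L_{x_0}$ to a fixed complement. The derivatives of the sections $l+M(x)l$ lie both in $L_x$ and in this complement. So they vanish.
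\end{proof}

\section{The general case.}\label{sec:gen}

\subsection{Two lemmas on closed $2$-forms.}

The pullback of a form by a map of class $C^{r,\alpha}$ is in general only of class $C^{r-1,\alpha}$. We avoid this loss by computing each pullback explicitly, in terms of differentials of functions of class $C^{r,\alpha}$.

\begin{lemma}\label{lem:flow}
On an open subset of a vector space, let a closed $2$-form $\Omega$, a vector field $Z$ with flow $\phi_t$, and functions $h_1,\dots,h_k$ be of class $C^{r,\alpha}$. Let $a^1,\dots,a^k$ be linear functions such that
\[
da^i(Z)=0,\qquad\Omega(Z,\cdot)=\sum_ih_i\,da^i .
\]
Let $\gamma$ be a map of class $C^{r,\alpha}$ on an open subset $D$ of a vector space, such that $\Phi(t,s)=\phi_t(\gamma(s))$ is defined on $I\times D$ for an open interval $I\ni0$. Then $u_i(t,s)=\int_0^th_i(\Phi(t',s))\,dt'$ is of class $C^{r,\alpha}$, we have $a^i\circ\Phi=a^i\circ\gamma$, and
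\[
\Phi^*\Omega=\gamma^*\Omega+\sum_idu_i\wedge d(a^i\circ\gamma).
\]
The last identity holds on $I\times D$, and also for the restrictions of $\Phi$ and $u_i$ to each slice $\{t\}\times D$.
\end{lemma}

\begin{proof}
The first two claims follow from (F1) and $da^i(Z)=0$. The bounded form
\[
\eta=\Phi^*\Omega-\sum_idu_i\wedge d(a^i\circ\gamma)
\]
is closed by (F3). The contraction of each of its two terms with $\partial_t$ is $\sum_i(h_i\circ\Phi)\,d(a^i\circ\gamma)$. So $\eta$ contains no $dt$, and $d\eta=0$ shows that its coefficients do not depend on $t$.

Let $\eta_t$ be the form on $D$ given by the same formula with $t$ fixed. By Fubini's theorem, $\eta_t=\eta$ for almost every $t$. By (F3), $\eta_t$ is weakly continuous in $t$. Hence $\eta=\eta_t=\eta_0=\gamma^*\Omega$ for every $t$.
\end{proof}

\begin{lemma}\label{lem:moser}
Let $\sigma$ be a closed $2$-form of class $C^{r,\alpha}$ near the origin of a vector space $S$, and let $\sigma_0$ be the constant form $\sigma(0)$. Let $a^1,\dots,a^k$ be independent linear functions such that $\sigma_0$ is nondegenerate on $S_0=\bigcap\ker a^i$. Then near $0$ there are a coordinate change $\psi$ and functions $u_i$, all of class $C^{r,\alpha}$ and vanishing at $0$, such that
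\[
a^i\circ\psi=a^i,\qquad\psi^*\sigma=\sigma_0+\sum_idu_i\wedge da^i .
\]
\end{lemma}

\begin{proof}
The form $\lambda_s=\int_0^1t\,(\sigma-\sigma_0)_{ts}(s,\cdot)\,dt$ is of class $C^{r,\alpha}$, vanishes at $s=0$, and satisfies $d\lambda=\sigma-\sigma_0$. On $\R\times S$, with variables $(\tau,s)$, consider
\[
\Omega=\sigma_0+d(\tau\lambda)=\sigma^\tau+d\tau\wedge\lambda,\qquad\sigma^\tau=\sigma_0+\tau(\sigma-\sigma_0).
\]
It is closed and of class $C^{r,\alpha}$. For $|\tau|<2$ and small $s$, the form $\sigma^\tau$ is nondegenerate on $S_0$. So there is a unique $Y(\tau,s)\in S_0$ with $\sigma^\tau(Y,w)=-\lambda(w)$ for all $w\in S_0$. It is of class $C^{r,\alpha}$.

Put $Z=\partial_\tau+Y$. The $1$-form $\Omega(Z,\cdot)$ vanishes on $S_0$ and on $Z$, which together span $\bigcap\ker da^i$. Hence it equals $\sum h_i\,da^i$ with $h_i\in C^{r,\alpha}$. Both $Y$ and the $h_i$ vanish for $s=0$. So for small $s$ the orbit of $(0,s)$ exists beyond time $1$. At time $1$ it is at a point $(1,\psi(s))$, and $\psi$ is a coordinate change of class $C^{r,\alpha}$. Now apply Lemma \ref{lem:flow} with $\gamma(s)=(0,s)$ on the slice $t=1$.
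\end{proof}

\subsection{Flat coordinates without loss of regularity.}

The following theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $B=g+\omega$ be a bilinear form of class $C^{r,\alpha}$ on a domain in $\R^n$, where $r\ge0$, $0\le\alpha\le1$ and $r+\alpha\ge1$. The following are equivalent.
\begin{enumerate}[(i)]
\item Near every point there is a bi-Lipschitz flat coordinate system.
\item There is a symmetric connection with locally bounded coefficients that satisfies $\nabla g=0$, $\nabla\omega=0$ and \eqref{eq:R}.
\item The numbers $m=\rank g$ and $\dim(\cR_g\cap\cR_\omega)$ are constant, $d\omega=0$, and \eqref{eq:S}, \eqref{eq:R} and \eqref{eq:C} hold.
\item Near every point there is a flat coordinate system of class $C^{r,\alpha}$.
\end{enumerate}
In {\rm(iv)}, the first $m$ coordinates can be taken to be any functions $f^1,\dots,f^m$ as in \eqref{eq:f}. They are of class $C^{r+1,\alpha}$.
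\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) follows from Theorems \ref{thm:conn} and \ref{thm:sym}, and (iv) trivially implies (i).

Assume (i), and let $F$ and $f$ be as in Theorem \ref{thm:rigid}. By that theorem, $m$ and $\dim\cK$ are constant and $f\in C^{1,1}$. Theorem \ref{thm:sym} gives \eqref{eq:S} and \eqref{eq:R}, and (F3) gives $d\omega=0$. At almost every point, $dF$ carries $(g,\omega,df)$ to one and the same constant triple. So the continuous family $L_x$ is constant, and Lemma \ref{lem:dirac} gives \eqref{eq:C}. This proves (iii).

It remains to derive (iv) from (iii). Take $f$ as in Theorem \ref{thm:sym}. A coordinate change of class $C^{r+1,\alpha}$ keeps $\omega$ in $C^{r,\alpha}$. After such a change, and after subtracting a constant from $f$, we may assume that we work near $0$ and that $f:\R^n\to V$ is linear. By Lemma \ref{lem:dirac}, $L_x=L$ is constant.

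\medskip\noindent\emph{Step 1: we subtract a constant form from $\omega$.}
Let $E$ be the projection of $L$ to $V$. For $(e,\zeta),(e',\zeta')\in L$, the number $\zeta(e')=-\zeta'(e)$ depends only on $e$ and $e'$. This defines a skew-symmetric form on $E$. Extend it to a skew-symmetric form $\varepsilon$ on $V$, and put
\[
\Omega=\omega-f^*\varepsilon .
\]
This form is closed and of class $C^{r,\alpha}$. The pair $(g,\Omega)$ has the same spaces $\cK$ and $\cN$ as $(g,\omega)$. If $\iota(u)=(e,\zeta)$, then $\Omega(u,\cdot)=(\zeta-\varepsilon(e,\cdot))\circ f$, and $\zeta-\varepsilon(e,\cdot)$ lies in the annihilator $E^\circ$. So the map $\iota$ of the pair $(g,\Omega)$ sends $\cN$ into $E\oplus E^\circ$. It has kernel $\cK$ and is onto by \eqref{eq:dim}.

Choose a basis $a^1,\dots,a^k$ of $E^\circ$ and a basis $e_{k+1},\dots,e_m$ of $E$. We write $a^i$ also for $a^i\circ f$. Lift the resulting basis of $E\oplus E^\circ$ to $\cN$ and add a frame of $\cK$. By (F2) we obtain a frame $Z_1,\dots,Z_N$ of $\cN$, of class $C^{r,\alpha}$, with
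\begin{equation}\label{eq:frame}
f(Z_j)=e_j,\qquad\Omega(Z_j,\cdot)=\begin{cases}da^j&\text{if }j\le k,\\0&\text{if }j>k.\end{cases}
\end{equation}
Here $e_j=0$ for $j\le k$ and for $j>m$. In particular $da^i(Z_j)=0$ for all $i,j$.

\medskip\noindent\emph{Step 2: we reduce the problem to a linear subspace.}
Let $E'$ be a complement of $E$ in $V$. Since $f(\cN(0))=E$, we have $\cN(0)+f^{-1}(E')=\R^n$. So $\cN(0)$ has a linear complement $S\subset f^{-1}(E')$. Let $\sigma$ be the restriction of $\Omega$ to $S$. It is closed and still of class $C^{r,\alpha}$.

Let $\phi^j$ be the flow of $Z_j$. For small $t\in\R^N$ and $s\in S$ put
\[
\Theta(t,s)=\phi^1_{t^1}\circ\dots\circ\phi^N_{t^N}(s).
\]
By (F1), $\Theta$ is of class $C^{r,\alpha}$ and is strictly differentiable at the origin. Its differential there is the invertible map $(t,s)\mapsto s+\sum t^jZ_j(0)$. So $\Theta$ is bi-Lipschitz near the origin. Apply Lemma \ref{lem:flow} to $Z_N,\dots,Z_1$ in turn, starting with the inclusion of $S$ as $\gamma$. By \eqref{eq:frame} the functions $h_i$ are the constants $0$ or $1$, and we get
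\begin{equation}\label{eq:Theta}
\Theta^*\Omega=\sigma+\sum_{j\le k}dt^j\wedge da^j,\qquad f(\Theta(t,s))=f(s)+\sum_jt^je_j .
\end{equation}
On the right hand side, $\sigma$ and $a^j$ depend on $s$ only. The flows need not commute.

\medskip\noindent\emph{Step 3: we normalize $\sigma$.}
The functions $a^i$ vanish on $\cN(0)$, so they are independent on $S$. Their common kernel in $\R^n$ is $S_0\oplus\cN(0)$, where $S_0$ is their common kernel in $S$. Moreover $f(S_0)\subset E\cap E'=\{0\}$. Since $\cR_g=\ker f$, we have
\[
S_0\subset\cR_g\subset S_0\oplus\cN(0).
\]
We claim that $\sigma_0=\sigma(0)$ is nondegenerate on $S_0$. Let $w\in S_0$ be $\Omega(0)$-orthogonal to $S_0$. By \eqref{eq:frame} it is also orthogonal to $\cN(0)$, and hence to $\cR_g$. Thus $w\in\cN(0)\cap S=\{0\}$, as claimed.

Let $\psi$ and $u_1,\dots,u_k$ be given by Lemma \ref{lem:moser}, and put
\[
\Psi(t,s)=\Theta\big(t^1-u_1(s),\dots,t^k-u_k(s),\,t^{k+1},\dots,t^N,\,\psi(s)\big).
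\]
This map is bi-Lipschitz and of class $C^{r,\alpha}$ near the origin. By \eqref{eq:Theta},
\[
\Psi^*\Omega=\sigma_0+\sum_{j\le k}du_j\wedge da^j+\sum_{j\le k}d(t^j-u_j)\wedge da^j=\sigma_0+\sum_{j\le k}dt^j\wedge da^j,
\]
which is constant. Next, $\psi(s)-s\in S_0\subset\ker f$. So $f(\Psi(t,s))=f(s)+\sum t^je_j$, which is a linear map of $(t,s)$ onto $V$. Since $B=f^*(c+\varepsilon)+\Omega$, the form $\Psi^*B$ is constant. Thus $\Psi^{-1}$ is a flat coordinate system of class $C^{r,\alpha}$. After a linear change, its first $m$ components are $f^1,\dots,f^m$.
\end{proof}

\begin{remark}
The construction does not depend on $(r,\alpha)$, so it gives smooth coordinates for smooth forms. Theorem \ref{thm:main} therefore contains \cite[Theorem 4.4]{BDMT}. Note also that (iii) does not require $\omega$ to have constant rank; this is a consequence.
\end{remark}

\section{On the optimal regularity of flat coordinates.}\label{sec:opt}

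We call a form \emph{flat} if it satisfies the conditions of Theorem \ref{thm:main}. The values of a flat form are all congruent to one constant form $B_0$, its \emph{type}. We distinguish three kinds of types:
\begin{itemize}
\item \emph{Riemann type:} $\dim\cN=n$, that is, $\cR_g\subset\cR_\omega$;
\item \emph{Darboux type:} $\dim\cN=0$, that is, by \eqref{eq:dim}, $g=0$ and $\omega$ is nondegenerate;
\item \emph{mixed type:} $0<\dim\cN<n$.
\end{itemize}

\subsection{The mixed case.}

The next theorem extends \cite[Example 3.7]{BDMT} to all mixed types.

\begin{theorem}\label{thm:mixed}
Let $B_0=g_0+\omega_0$ be a constant form of mixed type. There are linear functions $p,q$ on $\R^n$ such that, for every continuous function $h$ of one variable with $h(0)=0$, the form
\[
B_h=B_0+h(p)\,dq\wedge dp
\]
has the following properties near $0$.
\begin{enumerate}[(a)]
\item It is congruent to $B_0$ at every point. If $h\in W^{1,1}$, it satisfies the conditions in {\rm(iii)} of Theorem \ref{thm:main}.
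\item It has a flat coordinate system of class $C^{r,\alpha}$ if and only if $h$ is of class $C^{r,\alpha}$ near $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cR$ be the kernel of $g_0$, and let $\cN_0$ be the space $\cN$ of $B_0$. We choose $v\in\cR$ and $q$ as follows.

\emph{Case 1: $\cR\not\subset\cN_0$.} Take $v\in\cR\setminus\cN_0$, a complement $S\ni v$ of $\cN_0$, and a vector $u\ne0$ in $\cN_0$. Take $q$ with $q|_S=0$ and $q(u)=1$.

\emph{Case 2: $\cR\subset\cN_0$.} Since $\cN_0\ne\R^n$, there is $v\in\cR$ with $\omega_0(v,\cdot)\ne0$. Take $q$ with $q(v)=1$.

In both cases put $p=\omega_0(v,\cdot)$. Then $p\ne0$, and $p$ vanishes on $v$ and on $\cN_0$.

\medskip

(a) For small $z$, the map $A_z\xi=\xi+h(p(z))\,q(\xi)\,v$ is invertible and $B_h(z)=B_0(A_z\cdot,A_z\cdot)$. The space $\cN$ of $B_h$ is therefore $A_z^{-1}\cN_0$. As $p\circ A_z=p$, the form $dp$ vanishes on it. The symmetric part of $B_h$ is constant, so we may use the trivial connection. The derivatives of $B_h$ are multiples of $dq\wedge dp$, whence \eqref{eq:C}. The other conditions are clear.

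\medskip

(b) If $h\in C^{r,\alpha}$, the map $z\mapsto z+h(p(z))\,q(z)\,v$ differs from the identity by a map with small Lipschitz constant near $0$. So it is a coordinate system of class $C^{r,\alpha}$. It pulls $B_0$ back to $B_0+d(h(p)q)\wedge dp=B_h$.

Conversely, let $B_h=F^*B_1$, with $B_1$ constant and $F$ a coordinate system of class $C^{r,\alpha}$. Fix a small $t\ne0$.

\emph{Case 1.} After a linear change, $F=(F',F'')$ with $\ker dF'=A_z^{-1}\cN_0$ almost everywhere. This space contains the vector field $u-h(p)v$, which is tangent to the hyperplanes $p=\mathrm{const}$ and constant on each of them. By Fubini's theorem and continuity,
\[
F'\big(z+tu-t\,h(p(z))\,v\big)=F'(z)
\]
for all small $z$. Let $\pi$ be the projection onto $\cN_0$ along $S$. By Lemma \ref{lem:slice}, the map $(F',\pi)$ has a local inverse $\Xi$ of class $C^{r,\alpha}$. For small $z\in S$ we obtain
\[
z+tu-t\,h(p(z))\,v=\Xi(F'(z),tu).
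\]
The right hand side is of class $C^{r,\alpha}$ and $p|_S\ne0$. So $h\in C^{r,\alpha}$.

\emph{Case 2.} Apply Theorems \ref{thm:rigid} and \ref{thm:sym} to the constant form $g_0$ and the trivial connection. They show that, after a linear change, the first $m$ components $f$ of $F$ are affine and $\ker df=\cR$. Since $p$ vanishes on $\cR$, we have $dp=\ell\circ dF$ for a constant covector $\ell\ne0$. Hence
\[
B_1(dF(v),dF(\xi))=B_h(v,\xi)=(1+h(p))\,\ell(dF(\xi))
\]
for all $\xi$. Choose $e$ with $\ell(e)=1$. The function $\varphi=B_1(F,e)$ is of class $C^{r,\alpha}$ and satisfies $d\varphi(v)=1+h(p)$. Thus $\varphi(z+tv)-\varphi(z)=t\,(1+h(p(z)))$, and again $h\in C^{r,\alpha}$.
\end{proof}

Taking $h(t)=t\log|t|$, we see that Theorem \ref{thm:main} fails below the Lipschitz class for every mixed type. The form $B_h$ lies in $W^{1,s}$ for all $s<\infty$ and in $C^{0,\alpha}$ for all $\alpha<1$, and it satisfies (iii) but not (i). The next example shows that it would not help to allow much rougher coordinates.

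\begin{example}
Let $\kappa(t)=t\log^2|t|$. Near $0\in\R^3$ take $g=0$ and
\[
\omega=dx\wedge dy+\big(\kappa(y)\,dy-\kappa(x)\,dx\big)\wedge dz .
\]
This form is closed, has rank $2$ and lies in $W^{1,s}$ for all $s<\infty$. Its kernel is spanned by $Z=\kappa(y)\partial_x+\kappa(x)\partial_y+\partial_z$, and (iii) holds. We claim that no homeomorphism $F$ of class $W^{1,1}$ satisfies $\omega=dF^1\wedge dF^2$ almost everywhere near $0$.

Otherwise $ZF^1=ZF^2=0$ almost everywhere. So $(F^1,F^2)$ is constant on the orbits of $Z$ in the set $xy\ne0$, where $Z$ is smooth. The four open half-planes that make up $\{y=\pm x,\ x\ne0\}$ are invariant, and on them $\dot x=\pm\kappa(x)$. Since $1/\kappa$ is integrable at $0$, each contains an orbit that reaches the origin in finite positive or negative time. So the level set of $(F^1,F^2)$ through $0$ contains four arcs that meet only at $0$. But $F^3$ maps this set continuously and injectively into $\R$, which is impossible.
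\end{example}

\subsection{The symplectic case in integer classes.}

Burago and Kleiner \cite{BK} and McMullen \cite{McMullen} found continuous area forms with no bi-Lipschitz flat coordinates; see \cite{Takac} for a stronger result. We need the corresponding fact in $C^r$ for $r\ge1$. We begin with the linearized equation, whose case $r=0$ is treated in \cite{Preiss,McMullen}. Let $D$ be the unit disk in the $(x,y)$-plane.

\begin{lemma}\label{lem:div}
Let $r\ge1$. For every $N$ there are $h,\psi\in C_c^\infty(D)$ such that $\|h\|_{C^r}\le1$, $\int\psi\,\partial_x^rh\ge N$, and
\[
\Big|\int\psi\,\partial_x^r\dv v\Big|\le\|\nabla^{r+1}v\|_{L^\infty(D)}\quad\text{for all }v\in C^{r,1}(\overline D;\R^2).
\]
\end{lemma}

\begin{proof}
Let $N$ be a positive integer, and let $C$ denote constants that depend only on $r$. Since we may rescale $h$ and $\psi$, it suffices to obtain the first and third inequalities with a factor $C$, and the second with $N/4$ in place of $N$.

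Fix $\rho_0,\chi_0\in C_c^\infty(D)$ with $\rho_0\ge0$, $\int\rho_0=1$, $0\le\chi_0\le1$ and $\chi_0\rho_0=\rho_0$. Fix smooth $1$-periodic functions $\rho\ge0$ and $0\le\chi\le1$, with means $1$ and $\frac12$, such that $\chi\rho=\rho$. Let $P,Q$ be periodic functions with $P'=\rho-1$ and $Q^{(r)}=\chi-\frac12$.

Let $K=N(r+2)$ and let $\lambda$ be large. For $1\le k\le K$, let $j_k\in\{0,\dots,r+1\}$ be the residue of $k$ modulo $r+2$, and put
\[
d_k=(-1)^{j_k}\binom{r+1}{j_k},\quad\theta_k=\lambda^k(x+j_ky),\quad\rho_k=\rho_{k-1}\,\rho(\theta_k),\quad\chi_k=\chi_{k-1}\,\chi(\theta_k).
\]
We define
\[
h=\sum_{k=1}^Kd_k\lambda^{-kr}\chi_{k-1}\,Q(\theta_k),\qquad\psi=\sum_{k:\,j_k=0}(\rho_k-\rho_{k-1}).
\]
Below, $O$ and $o$ refer to $\lambda\to\infty$ with $N$ fixed. The derivatives of order $i$ of $\rho_{k-1}$ and $\chi_{k-1}$ are $O(\lambda^{(k-1)i})$. For every continuous function $G$ on the torus $\mathbb T^K$,
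\begin{equation}\label{eq:equi}
\int\rho_0\,G(\theta_1,\dots,\theta_K)\longrightarrow\int_{\mathbb T^K}G .
\end{equation}
For characters this follows from the Riemann--Lebesgue lemma, and the general case follows by uniform approximation.

\medskip\noindent\emph{The first inequality.}
The derivatives of $h$ of order less than $r$ are $O(1/\lambda)$. For $0\le i\le r$,
\begin{equation}\label{eq:dh}
\partial_x^{r-i}\partial_y^ih=\sum_kd_k\,j_k^i\,\big(\chi_k-\tfrac12\chi_{k-1}\big)+O(1/\lambda),
\end{equation}
where $0^0=1$. The sum of $d_kj_k^i$ over a period vanishes, being a finite difference of order $r+1$ of a polynomial of degree $i\le r$. So the partial sums of $d_kj_k^i$ are bounded by $C$. At each point, $\chi_k$ is a nonincreasing sequence in $[0,1]$. Summation by parts gives $\|h\|_{C^r}\le C$ for large $\lambda$.

\medskip\noindent\emph{The second inequality.}
By \eqref{eq:dh},
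\[
\int\psi\,\partial_x^rh=\sum_{k:\,j_k=0}\ \sum_ld_l\int\rho_{k-1}\big(\rho(\theta_k)-1\big)\,\chi_{l-1}\big(\chi(\theta_l)-\tfrac12\big)+o(1).
\]
We apply \eqref{eq:equi}. If $l\ne k$, the variable with the larger of these two indices occurs in a single factor, which has mean zero. So the integral tends to $0$. If $l=k$, it tends to $\frac12$, because $\rho\chi$ has mean $1$ and $(\rho-1)(\chi-\frac12)$ has mean $\frac12$. There are $N$ indices with $j_k=0$, and for them $d_k=1$. Thus $\int\psi\,\partial_x^rh\to N/2$.

\medskip\noindent\emph{The third inequality.}
Put $T_j=\partial_y-j\partial_x$ and $\zeta_k=\lambda^{-k}\rho_{k-1}P(\theta_k)$. Since $T_{j_k}\theta_k=0$,
\[
\partial_x\zeta_k=\rho_k-\rho_{k-1}+O(1/\lambda),\qquad T_{j_k}\zeta_k=O(1/\lambda).
\]
For a Lipschitz function $w$, two integrations by parts give $\int T_{j_k}w\,\partial_x\zeta_k=\int\partial_xw\,T_{j_k}\zeta_k$. Hence, uniformly in $w$,
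\begin{equation}\label{eq:null}
\Big|\int(\rho_k-\rho_{k-1})\,T_{j_k}w\Big|\le O(1/\lambda)\,\|\nabla w\|_{L^\infty}.
\end{equation}
Given $v=(v^1,v^2)$, put $M=\|\nabla^{r+1}v\|_{L^\infty}$ and
\[
W=\prod_{j=1}^{r+1}\Big(\partial_x-\frac1j\,\partial_y\Big)v^1 .
\]
Then $W=T_jw_j$ for $1\le j\le r+1$, and $W=\partial_x^r\dv v+T_0w_0$. Here each $w_j$ is a fixed linear combination of derivatives of $v$ of order $r$. So $|W|\le CM$ and $|\nabla w_j|\le CM$. Summing \eqref{eq:null} over $k$, with $w=w_{j_k}$, we get
\[
\int W\,(\rho_K-\rho_0)=\int\psi\,\partial_x^r\dv v+O(1/\lambda)\,M .
\]
Now $\rho_K\ge0$, and $\int\rho_K\to1$ by \eqref{eq:equi}. Therefore $|\int\psi\,\partial_x^r\dv v|\le CM$ for all $v$, once $\lambda$ is large enough.
\end{proof}

\begin{theorem}\label{thm:darboux}
For every $r\ge1$ and every even $n\ge2$ there is a symplectic form of class $C^r$ on $\R^n$ that has no flat coordinate system of class $C^{r,1}$ near $0$.
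\end{theorem}

\begin{proof}
For $\nu\ge1$ let $h_\nu,\psi_\nu$ be given by Lemma \ref{lem:div} with $N=\nu^2$. Choose $0<\epsilon_\nu\le2^{-\nu-2}$ with $\epsilon_\nu\|\psi_\nu\|_{L^1}\le1$. The disks $D_\nu$ of center $z_\nu=(2^{-\nu},0)$ and radius $\epsilon_\nu$ are disjoint. So the series
\[
H(z)=\sum_\nu\frac{\epsilon_\nu^r}{\nu}\,h_\nu\Big(\frac{z-z_\nu}{\epsilon_\nu}\Big)
\]
converges in $C^r(\R^2)$, and $|H|<1$. Let $\omega$ be the sum of $(1+H(x,y))\,dx\wedge dy$ and the standard symplectic form in the other $n-2$ variables.

Suppose that $\omega=\sum dp_i\wedge dq_i$ near $0$, with $p_i,q_i\in C^{r,1}$. On the $(x,y)$-plane we then have $1+H=\sum(\partial_xp_i\,\partial_yq_i-\partial_yp_i\,\partial_xq_i)$. By the Leibniz rule,
\[
\partial_x^rH=\sum_i\Big(\partial_yq_i\,\partial_x^{r+1}p_i-\partial_yp_i\,\partial_x^{r+1}q_i+\partial_xp_i\,\partial_x^r\partial_yq_i-\partial_xq_i\,\partial_x^r\partial_yp_i\Big)+\Lambda .
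\]
The function $\Lambda$ involves only derivatives of order at most $r$, so it is Lipschitz. For large $\nu$ we freeze the coefficients at $z_\nu$ and put
\begin{align*}
v^1&=\sum_i\big(\partial_yq_i(z_\nu)\,p_i-\partial_yp_i(z_\nu)\,q_i\big)+\Lambda(z_\nu)\frac{x^{r+1}}{(r+1)!},\\
v^2&=\sum_i\big(\partial_xp_i(z_\nu)\,q_i-\partial_xq_i(z_\nu)\,p_i\big).
\end{align*}
The frozen coefficients are Lipschitz functions, since $r\ge1$. So on $D_\nu$ we have $|\nabla^{r+1}v|\le C$ and $|\partial_x^rH-\partial_x^r\dv v|\le C\epsilon_\nu$, with $C$ independent of $\nu$. Lemma \ref{lem:div}, applied to $\epsilon_\nu^{-r-1}v(z_\nu+\epsilon_\nu z)$, now gives
\[
\nu\le\frac1\nu\int\psi_\nu\,\partial_x^rh_\nu\le C+C\epsilon_\nu\|\psi_\nu\|_{L^1}\le2C .
\]
This is false for large $\nu$.
\end{proof}

\subsection{The answer for all types.}

\begin{theorem}\label{thm:table}
Let $B_0\ne0$ be a constant bilinear form and let $r+\alpha\ge1$. Consider the flat forms of type $B_0$ and of class $C^{r,\alpha}$.
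\begin{enumerate}[(a)]
\item If $B_0$ is of Riemann type, or if it is of Darboux type and $0<\alpha<1$, all of them have flat coordinates of class $C^{r+1,\alpha}$. Some have none of a better class.
\item If $B_0$ is of Darboux type and $k=r+\alpha$ is an integer, all of them have flat coordinates of class $C^{k,\beta}$ for each $\beta<1$. Some have none of class $C^{k,1}$.
\item If $B_0$ is of mixed type, all of them have flat coordinates of class $C^{r,\alpha}$. Some have none of a better class.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $h(t)=0$ for $t\le0$. For small $t>0$ put $h(t)=t^{r+\alpha}$ if $\alpha>0$, and $h(t)=t^r/\log t$ if $\alpha=0$. Near $0$, this function is of class $C^{r,\alpha}$ and of no better class. So (c) follows from Theorems \ref{thm:main} and \ref{thm:mixed}.

For Darboux type we use the following theorem of Bandyopadhyay and Dacorogna \cite[Theorem 18]{BD}, due for $n=2$ to Dacorogna and Moser \cite{DM}: a symplectic form of class $C^{l,\beta}$, with $l\ge0$ and $0<\beta<1$, has flat coordinates of class $C^{l+1,\beta}$. It gives the positive statements for this type in (a) and in (b), the latter with $l=k-1$. The negative statement in (b) is Theorem \ref{thm:darboux}, since $C^k\subset C^{r,\alpha}$.

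For Riemann type, take flat coordinates that begin with $f^1,\dots,f^m$. Since $\cR_g\subset\cR_\omega$, the form $B$ is a combination of the $df^a\otimes df^b$ with constant coefficients. So any completion of $f$ by linear functions is a flat coordinate system, and it is of class $C^{r+1,\alpha}$.

Finally, choose a coordinate $z^i$ whose differential occurs in $B_0$, and pull $B_0$ back by the substitution $z^i\mapsto z^i+\int_0^{z^i}h$. The result is flat and of class $C^{r,\alpha}$. One of its entries is a nonzero multiple of $1+h$ or of $(1+h)^2$, so it is of no better class. Hence its flat coordinates near $0$ are no better than $C^{r+1,\alpha}$.
\end{proof}

\begin{remark}
A nonzero degenerate $2$-form is of mixed type. So the regularity $C^{r,\alpha}$ obtained in \cite{BDK} for the degenerate Darboux theorem is optimal for every rank strictly between $0$ and $n$.
\end{remark}

\section{Origin of the methods, conclusion and outlook.}\label{sec:out}

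For Lipschitz and smoother bilinear forms, Theorems \ref{thm:main} and \ref{thm:table} determine when flat coordinates exist and how regular they can be made in the scale $C^{r,\alpha}$. We end by indicating which ideas are borrowed.

\medskip

From \cite{BDMT} we took the plan of first constructing the functions $f^a$ from a Pfaffian system, then following Hamiltonian flows, and then applying Darboux's theorem with parameters. For smooth symplectic $\omega$, the completion of functions with constant Poisson brackets to flat coordinates is a form of the classical Carath\'eodory--Jacobi--Lie theorem. Lemma \ref{lem:moser} is Moser's method \cite{Moser}. Two things prevent a loss of derivatives in our version. The form is restricted to a linear subspace before any rough change of coordinates is made. And the correction terms $u_i$ are integrals of $C^{r,\alpha}$ functions along a flow, so that no transformed form has to be integrated.

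\medskip

The space $L_x$ is the image under $df$ of the graph of $\omega$, in the sense of Dirac geometry, and its description by the pair $(E,\varepsilon)$ is Courant's \cite{Courant}. It allows us to treat the kernel of $\omega$ and the Poisson brackets of the $f^a$ at the same time. The identity behind Theorem \ref{thm:rigid} is a weak form of the formula that expresses a Hessian through scalar products of gradients, as used in nonsmooth Riemannian geometry \cite{Gigli}. It does not need the metric to be definite.

\medskip

Case 2 of Theorem \ref{thm:mixed} follows the idea of \cite[Example 3.7]{BDMT}. Case 1 rests on the fact that Frobenius' theorem gains no derivative, see \cite{Yao}. The functions $\rho_k$ in Lemma \ref{lem:div} are Riesz products. Such products were applied to the divergence equation in $L^1$ and $L^\infty$ by Wojciechowski \cite{Woj} and Curc\u a \cite{Curca}. To reach order $r$ we used $r+2$ directions in the plane, whose $r$-th symmetric powers are linearly dependent while their $(r+1)$-st powers are not.

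\medskip

Below the Lipschitz class we have shown only that the criterion fails for all mixed types. We do not know how to characterize the H\"older continuous forms of mixed type that do have flat coordinates.

\end{document}
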